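\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title{Coisometric intertwiners and the operator model for the domains $\BB_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an $n$-tuple of noncommutative power series with the model property. Popescu proved that the pure elements of the associated domain $\BB_f(\cH)$ are exactly the compressions, to co-invariant subspaces, of multiples of a universal model $(M_{Z_1},\ldots,M_{Z_n})$. We give a short, self-contained proof. It rests on the fact that a coisometry intertwining two tuples transfers the convergence of any power series from the first tuple to the second. No theory of free holomorphic functions or of noncommutative Hardy algebras is needed.

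We also give short proofs of the two companion results: the uniqueness of the minimal model, and the dilation theorem for arbitrary elements of $\BB_f(\cH)$. One hypothesis of the latter turns out to be redundant.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Evaluation of power series and the model property
\item[2.] Pure $n$-tuples and the universal model
\item[3.] Dilations on the noncommutative domain $\BB_f(\cH)$
\end{enumerate}
\quad References
}

\section*{Introduction}

A basic fact of Sz.-Nagy--Foia\c s theory \cite{SzF} is that a contraction whose adjoint powers tend strongly to zero is a compression of a shift to a co-invariant subspace. The corresponding theory for row contractions is due to Frazho \cite{F}, Bunce \cite{B}, and Popescu \cite{Po-iso}. In \cite{Po}, Popescu extended it to the domains
$$
\BB_f(\cH)=\{T\in B(\cH)^n:\ \|f(T)\|\le 1,\ g(f(T))=T\},
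$$
where $f$ has the \emph{model property} and $g$ is its inverse under composition. The place of the shift is taken by the tuple $M=(M_{Z_1},\ldots,M_{Z_n})$ of left multiplications on a Hilbert space $\HH^2(f)$.

The central result there is the model theorem \cite[Theorem 4.1]{Po}: the pure elements of $\BB_f(\cH)$ are, up to unitary equivalence, the compressions of the tuples $M\otimes I$ to co-invariant subspaces. It is complemented by a uniqueness theorem \cite[Theorem 5.5]{Po} and by a dilation theorem for tuples that need not be pure \cite[Theorem 4.7]{Po}. (We use the numbering of the arXiv version.) The sequel \cite{Po2} treats completely non-coisometric tuples and varieties. Our purpose is to give simpler proofs of these three theorems in their full generality.

The original proof of the model theorem realizes $M_{Z_i}$ as the boundary function of a bounded free holomorphic function \cite{Po-holo} and appeals to the functional calculus for the algebra $F_n^\infty$ \cite{Po-funct}. It then checks an intertwining relation by series expansion, with cases according to how $f(T)$ and $g(f(T))$ converge. We replace these steps by one principle. If a coisometry intertwines $A\otimes I$ with $B$, and $\varphi(A)$ exists, then $\varphi(B)$ \emph{exists} and the same coisometry intertwines $\varphi(A)\otimes I$ with $\varphi(B)$. The model $M$ and the shift $S$ satisfy $S=f(M)$ and $M=g(S)$, so both directions of the theorem follow from this principle.

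Several of the ingredients are known. That power series respect intertwinings is a founding idea of noncommutative function theory (see \cite{T}, \cite{KV}). The Poisson kernel in Lemma \ref{kernel}, and the limit of Poisson transforms in Theorem \ref{dilation}, are Popescu's \cite{Po-poisson}. The conclusion of Lemma \ref{radial} is known from \cite{Po-funct}. Passing from $T$ to the row contraction $f(T)$ is the plan of \cite{Po}, and the argument closest to ours is in \cite[Section 2]{Po2}, where Poisson transforms are applied to the identity $S=f(M)$. What we contribute is an arrangement in which all these facts can be proved from the definitions in a few lines.

In Section 1, we recall the definitions and observe that the modes of convergence used in \cite{Po} reduce to a single one.

In Section 2, we prove the model theorem. Uniqueness, obtained in \cite{Po} from the structure of $C^*(M)$ and Stinespring's theorem, comes here from a polar decomposition.

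In Section 3, we assume the radial approximation property and show that $M$ and $S$ generate the same norm-closed algebra. The dilation theorem follows, without the extra assumption $f\in\cM^{||}$ made in \cite{Po}. This also bypasses an incorrect identity in the original argument (see Remark \ref{gap}). Beyond elementary functional analysis, the only result we quote is Stinespring's theorem, and it is used only in Theorem \ref{dilation}(ii).

\section{Evaluation of power series and the model property}

This section fixes the terminology. Let $\FF_n^+$ be the set of words in $1,\ldots,n$, including the empty word. For an $n$-tuple $X$ and a word $\alpha=i_1\cdots i_k$, put $X_\alpha=X_{i_1}\cdots X_{i_k}$ and $|\alpha|=k$; the empty product is the identity. A tuple $X\in B(\cH)^n$ is a \emph{row contraction}, written $\|X\|\le1$, if $\sum_iX_iX_i^*\le I$. It is \emph{pure} if, in addition, $\sum_{|\alpha|=k}X_\alpha X_\alpha^*\to0$ strongly as $k\to\infty$.

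If $X$ is a row contraction, so is the row $[X_\alpha]_{|\alpha|=k}$. Hence $\|\sum_{|\alpha|=k}c_\alpha X_\alpha\|^2\le\sum_{|\alpha|=k}|c_\alpha|^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_{k=0}^\infty r^k\Big\|\sum_{|\alpha|=k}c_\alpha X_\alpha\Big\|
\le (1-r^2)^{-1/2}\Big(\sum_\alpha|c_\alpha|^2\Big)^{1/2},\qquad 0\le r<1.
\end{equation}

Let $\varphi=\sum_\alpha c_\alpha Z_\alpha$ be a formal power series in noncommuting indeterminates $Z_1,\ldots,Z_n$, and let $A\in B(\cH)^n$. We say that \emph{$\varphi(A)$ exists} if
$$
\varphi(rA):=\sum_{k=0}^\infty r^k\sum_{|\alpha|=k}c_\alpha A_\alpha
$$
converges in norm for each $r\in[0,1)$ and has a strong limit as $r\uparrow1$. That limit is $\varphi(A)$. Tuples of series are evaluated entry by entry. For any sequence $r_m\uparrow 1$, the operators $\varphi(r_mA)$ are bounded in norm, by the uniform boundedness principle. Therefore, for any Hilbert space $\cD$,
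\begin{equation}\label{amp}
\varphi(A\otimes I_\cD)\ \text{ exists and equals }\ \varphi(A)\otimes I_\cD .
\end{equation}

This is the radial evaluation of \cite{Po}. That paper also allows $\sum_k\sum_{|\alpha|=k}c_\alpha A_\alpha$ to converge strongly, but this is a special case. Indeed, the terms of such a series are bounded in norm, so $\varphi(rA)$ converges in norm, and Abel's theorem, applied at each vector, gives the same limit. Thus the four alternative meanings of $g(f(T))=T$ in \cite[Section 3]{Po} are all contained in the last of them, which is the one adopted here.

The $n$-tuples $f=(f_1,\ldots,f_n)$ with the \emph{model property} are of three kinds:
\begin{enumerate}
\item[$(\cA)$] polynomial tuples with a polynomial inverse under composition;
\item[$(\cS)$] tuples of power series with $f(0)=0$, invertible linear part, and positive radius of convergence, which satisfy (M1) and (M2) below;
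\item[$(\cF)$] free holomorphic maps from a row ball about $0$ into the open unit row ball, for which $G\mapsto G\circ f$ is injective on the free holomorphic functions on the unit ball, and which satisfy (M1) and (M2).
\end{enumerate}
In each case $\HH^2(f)$ is the Hilbert space with orthonormal basis $\{f_\alpha\}_{\alpha\in\FF_n^+}$. Left multiplication by $f_i$ is the isometry $S_if_\beta=f_{i\beta}$, and we put $S=(S_1,\ldots,S_n)$. The two conditions are the following.
\begin{enumerate}
\item[(M1)] Each $Z_i$ lies in $\HH^2(f)$, and left multiplication by $Z_i$ is a bounded operator $M_i=M_{Z_i}$ on $\HH^2(f)$.
\item[(M2)] For $M=(M_1,\ldots,M_n)$, the value $f(M)$ exists and equals $S$.
\end{enumerate}
These are the defining conditions $(\cS_2)$, $(\cS_3)$ and $(\cF_2)$, $(\cF_3)$ of \cite{Po}.

Write $Z_i=\sum_\alpha a^{(i)}_\alpha f_\alpha$, with square summable coefficients. The series $g_i=\sum_\alpha a_\alpha^{(i)}Z_\alpha$ form the \emph{inverse} $g$ of $f$, which is determined by $g\circ f=id$. Since $Z_if_\beta=(g_iZ_\beta)\circ f$, we have
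\begin{equation}\label{Mi}
M_if_\beta=\sum_\alpha a_\alpha^{(i)}f_{\alpha\beta},\qquad \beta\in\FF_n^+ .
\end{equation}
In case $(\cA)$ these sums are finite, so $M=g(S)$ is bounded and $f(M)=(f\circ g)(S)=S$. Hence (M1) and (M2) hold for all three kinds, and we never need to distinguish between them.

Finally, $\BB_f(\cH)$ is the set of all $T\in B(\cH)^n$ for which $X=f(T)$ exists and is a row contraction, and $g(X)$ exists and equals $T$. Such a $T$ is called \emph{pure} if $X$ is pure.

\section{Pure $n$-tuples and the universal model}

In this section we prove the model theorem and the uniqueness of the minimal model. Throughout, $f$ has the model property.

Let $A\in B(\cK)^n$ and $B\in B(\cH)^n$. We say that a coisometry $W:\cK\otimes\cD\to\cH$ \emph{carries $A$ to $B$} if
$$
W(A_i\otimes I_\cD)=B_iW,\qquad i=1,\ldots,n.
$$
In that case $B_i=W(A_i\otimes I)W^*$, so $B$ is determined by $A$ and $W$.

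\begin{lemma}\label{carry}
Let $\varphi$ be an $n$-tuple of power series. If $W$ carries $A$ to $B$ and $\varphi(A)$ exists, then $\varphi(B)$ exists and $W$ carries $\varphi(A)$ to $\varphi(B)$.
\end{lemma}

\begin{proof}
For any polynomial $p$ we have $Wp(A\otimes I)=p(B)W$, and so $p(B)=Wp(A\otimes I)W^*$. By \eqref{amp} and the second identity, the norm limits and the strong limit defining $\varphi(B)$ exist. The first identity passes to these limits.
\end{proof}

\begin{lemma}\label{kernel}
A tuple $X\in B(\cH)^n$ is a pure row contraction if and only if some coisometry carries $S$ to $X$.
\end{lemma}

\begin{proof}
The operator $Q_k=\sum_{|\alpha|=k}S_\alpha S_\alpha^*$ is the projection onto the closed span of $\{f_\alpha:|\alpha|\ge k\}$. If $W$ carries $S$ to $X$, then
\begin{equation}\label{Qk}
\sum_{|\alpha|=k}X_\alpha X_\alpha^*=W(Q_k\otimes I)W^*,
\end{equation}
which is at most $I$ and tends strongly to $0$.

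Conversely, let $X$ be a pure row contraction. Put $\Delta=(I-\sum_iX_iX_i^*)^{1/2}$ and $\cD=\overline{\Delta\cH}$. The sum $\sum_{|\alpha|<k}X_\alpha\Delta^2X_\alpha^*$ telescopes to $I-\sum_{|\alpha|=k}X_\alpha X_\alpha^*$, which tends strongly to $I$. Hence the \emph{Poisson kernel}
\begin{equation}\label{K}
K:\cH\to\HH^2(f)\otimes\cD,\qquad Kh=\sum_\alpha f_\alpha\otimes\Delta X_\alpha^*h,
\end{equation}
is an isometry. Since $K^*(f_\alpha\otimes d)=X_\alpha\Delta d$, the coisometry $K^*$ carries $S$ to $X$.
\end{proof}

\begin{lemma}\label{radial}
The value $g(S)$ exists and equals $M$.
\end{lemma}

\begin{proof}
Fix $i$ and $r\in[0,1)$. By Lemma \ref{kernel}, some $W$ carries $S$ to the pure row contraction $rS$. The partial sums $p_m=\sum_{|\alpha|\le m}a_\alpha^{(i)}Z_\alpha$ then satisfy
$$
W(p_m(S)f_\beta\otimes d)=p_m(rS)W(f_\beta\otimes d).
$$
As $m\to\infty$, we have $p_m(S)f_\beta\to M_if_\beta$ by \eqref{Mi}, and $p_m(rS)\to g_i(rS)$ in norm by \eqref{CS}. Thus $W(M_i\otimes I)=g_i(rS)W$, and so $\|g_i(rS)\|\le\|M_i\|$. By \eqref{Mi} again, $g_i(rS)f_\beta\to M_if_\beta$ as $r\uparrow1$. Together with the uniform bound, this gives strong convergence.
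\end{proof}

We can now prove the main result, \cite[Theorem 4.1]{Po}.

\begin{theorem}\label{model}
Let $f$ have the model property. For $T\in B(\cH)^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is a pure element of $\BB_f(\cH)$;
\item[(ii)] for some Hilbert space $\cD$ and some closed subspace $\cM\subseteq\HH^2(f)\otimes\cD$ invariant under every $M_i^*\otimes I$, the tuple $T$ is unitarily equivalent to
$$
\big(P_\cM(M_1\otimes I)|_\cM,\ldots,P_\cM(M_n\otimes I)|_\cM\big).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (ii) says that there is an isometry $W^*$, with range $\cM$, such that $W^*T_i^*=(M_i^*\otimes I)W^*$ for all $i$. In other words, some coisometry $W$ carries $M$ to $T$.

Assume (i), and put $X=f(T)$. By Lemma \ref{kernel}, some $W$ carries $S$ to $X$. By Lemmas \ref{carry} and \ref{radial}, it carries $g(S)=M$ to $g(X)=T$.

Conversely, let $W$ carry $M$ to $T$. By (M2) and Lemma \ref{carry}, $X=f(T)$ exists and $W$ carries $S$ to $X$. So $X$ is a pure row contraction, by Lemma \ref{kernel}. By Lemmas \ref{carry} and \ref{radial}, $g(X)$ exists and $W$ carries $M$ to $g(X)$. As $W$ also carries $M$ to $T$, we get $g(X)=T$.
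\end{proof}

The next theorem describes all the models of a pure tuple. It contains \cite[Theorem 5.5]{Po}.

\begin{theorem}\label{unique}
Let $T\in\BB_f(\cH)$ be pure, and let $K$ be the Poisson kernel \eqref{K} of $X=f(T)$.
\begin{enumerate}
\item[(i)] $K$ is an isometry with $KT_i^*=(M_i^*\otimes I)K$, and this model is minimal:
$$
\bigvee_\alpha(M_\alpha\otimes I)K\cH=\HH^2(f)\otimes\cD.
$$
\item[(ii)] Every isometry $L:\cH\to\HH^2(f)\otimes\cE$ with $LT_i^*=(M_i^*\otimes I)L$ for all $i$ has the form $L=(I\otimes J)K$, where $J:\cD\to\cE$ is an isometry. The model given by $L$ is minimal if and only if $J$ is unitary.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem \ref{model} shows that $K^*$ carries $M$ to $T$. Let $\cN$ be the closed span in (i). It is invariant under $M\otimes I$, hence under $f(M\otimes I)=S\otimes I$. It therefore contains
$$
Kh-\sum_i(S_i\otimes I)KX_i^*h=1\otimes\Delta h,\qquad h\in\cH,
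$$
and with these all the vectors $f_\alpha\otimes d$, $d\in\cD$. This proves (i).

In (ii), the coisometry $W=L^*$ carries $M$ to $T$, hence $S$ to $X$. Define $C:\cE\to\cH$ by $Ce=W(1\otimes e)$. Then $W(f_\alpha\otimes e)=X_\alpha Ce$, that is, $Lh=\sum_\alpha f_\alpha\otimes C^*X_\alpha^*h$. By \eqref{Qk},
$$
CC^*=W((I-Q_1)\otimes I)W^*=\Delta^2 .
$$
Thus $C^*=J\Delta$ for an isometry $J:\cD\to\cE$, and $L=(I\otimes J)K$. By (i), the spaces $(M_\alpha\otimes I)L\cH$ span $\HH^2(f)\otimes J\cD$, which gives the last assertion.
\end{proof}

\section{Dilations on the noncommutative domain $\BB_f(\cH)$}

In this section we drop purity. The tuple $f$ has the \emph{radial approximation property} if, for some $\delta\in(0,1)$, the tuple $\rho f$ has the model property for all $\rho\in(\delta,1]$. We shall use only $\rho=1$ and one value $\rho<1$.

\begin{lemma}\label{norm}
Let $f$ have the radial approximation property, and let $X\in B(\cH)^n$ be any row contraction. Then the series $g_i(X)$ converge in norm, $f(g(X))$ exists, and $f_j(rg(X))\to X_j$ in norm as $r\uparrow1$. In particular, $g(X)\in\BB_f(\cH)$.
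\end{lemma}

\begin{proof}
Fix $\rho<1$ such that $\rho f$ has the model property, and let $M'$ be its universal model. The space $\HH^2(\rho f)$ has the orthonormal basis $e_\alpha=\rho^{|\alpha|}f_\alpha$. By \eqref{CS}, the rule $E(e_\alpha)=\rho^{|\alpha|}X_\alpha$ defines a bounded linear map $E:\HH^2(\rho f)\to B(\cH)$.

The inverse of $\rho f$ is $g(Z/\rho)$, so $Z_i=\sum_\alpha\rho^{-|\alpha|}a_\alpha^{(i)}e_\alpha$ in $\HH^2(\rho f)$. Applying $E$ shows that the series $g_i(X)$ converges in norm. By \eqref{Mi} for $\rho f$, the identity $E(M_i'\xi)=g_i(X)E(\xi)$ holds for $\xi=e_\beta$, hence for all $\xi$. Therefore
$$
E(p(M')1)=p(g(X))\qquad\text{for every polynomial }p.
$$
By (M2) for $\rho f$, the series $f_j(rM')1$ converges in $\HH^2(\rho f)$ for $r<1$, and its sum tends to $f_j$ as $r\uparrow1$. Applying $E$, we find that the series $f_j(rg(X))$ converges in norm and that its sum tends in norm to $E(f_j)=X_j$.
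\end{proof}

Taking $X=S$, we see that $M$ and $S$ generate the same norm-closed unital algebra. Since $S_i^*S_j=\delta_{ij}I$, it follows that the unital $C^*$-algebras they generate satisfy
\begin{equation}\label{span}
C^*(M)=C^*(S)=\overline{\rm span}\,\{S_\alpha S_\beta^*\}=\overline{\rm span}\,\{M_\alpha M_\beta^*\}.
\end{equation}

As in \cite{Po}, a \emph{minimal dilation} of $T\in\BB_f(\cH)$ is a tuple $V\in\BB_f(\cK)$, where $\cK\supseteq\cH$, such that $V_i=\pi(M_i)$ for a unital $*$-representation $\pi$ of $C^*(M)$, $V_i^*|_\cH=T_i^*$ for all $i$, and $\cK=\bigvee_\alpha V_\alpha\cH$.

We use Stinespring's theorem \cite{St}, \cite[Chapter 4]{Pa} in the following form. A unital completely positive map $\Psi$ from a unital $C^*$-algebra $\mathfrak A$ to $B(\cH)$ can be written as $P_\cH\pi(\cdot)|_\cH$, where $\pi$ is a unital $*$-representation on a space $\cK\supseteq\cH$ with $\cK=\bigvee\pi(\mathfrak A)\cH$. Such a $\pi$ is unique up to a unitary fixing $\cH$ pointwise.

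\begin{theorem}\label{dilation}
Let $f$ have the radial approximation property, and let $T\in\BB_f(\cH)$.
\begin{enumerate}
\item[(i)] Exactly one unital completely contractive linear map $\Psi:C^*(M)\to B(\cH)$ satisfies $\Psi(M_\alpha M_\beta^*)=T_\alpha T_\beta^*$ for all $\alpha,\beta\in\FF_n^+$.
\item[(ii)] $T$ has a minimal dilation, unique up to a unitary fixing $\cH$ pointwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=f(T)$. For $r<1$, Lemma \ref{kernel} gives a coisometry $W_r$ carrying $S$ to $rX$. The maps $A\mapsto W_r(A\otimes I)W_r^*$ are unital, completely positive and completely contractive, and they send $S_\alpha S_\beta^*$ to $r^{|\alpha|+|\beta|}X_\alpha X_\beta^*$. By \eqref{span}, as $r\uparrow1$ they converge pointwise in norm on $C^*(M)$. The limit $\Psi$ has the same three properties, and
$$
\Psi(p(S)q(S)^*)=p(X)q(X)^*
$$
for all polynomials $p,q$. The partial sums of $g_i$ converge in norm to $M_i$ at $S$, and to $T_i$ at $X$. Taking for $p$ and $q$ products of these partial sums, we obtain $\Psi(M_\alpha M_\beta^*)=T_\alpha T_\beta^*$ in the limit. Uniqueness follows from \eqref{span}. This proves (i).

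Let $\pi$ be the Stinespring representation of $\Psi$, and put $V_i=\pi(M_i)$. By norm convergence $V=g(\pi(S))$, so $V\in\BB_f(\cK)$ by Lemma \ref{norm}. For $h\in\cH$ we have
$$
P_\cH V_i^*h=T_i^*h,\qquad \|V_i^*h\|^2=\langle\Psi(M_iM_i^*)h,h\rangle=\|T_i^*h\|^2,
$$
whence $V_i^*h=T_i^*h$. Now \eqref{span} gives $\cK=\bigvee_{\alpha,\beta}V_\alpha V_\beta^*\cH=\bigvee_\alpha V_\alpha\cH$.

Finally, if $\pi'(M)$ is any minimal dilation of $T$, then $P_\cH\pi'(M_\alpha M_\beta^*)|_\cH=T_\alpha T_\beta^*$. By (i), $\pi'$ is a Stinespring representation of $\Psi$, so it is equivalent to $\pi$ by a unitary fixing $\cH$.
\end{proof}

In \cite[Theorem 4.7]{Po}, part (ii) is stated under the further assumption $f\in\cM^{||}$, which means that $f(M)$ converges, at least radially, in norm. Lemma \ref{norm} with $X=S$ shows that this is automatic.

\begin{remark}\label{gap}
{\rm In the arXiv version of \cite{Po}, the density of ${\rm span}\{M_\alpha M_\beta^*\}$ in $C^*(M)$ is deduced, in Theorem 4.3, from the identity $M_i^*M_j=\langle Z_j,Z_i\rangle I$. That density is then used in Theorems 4.7 and 5.5 there. The identity does not hold in general. For $f=(Z_1-Z_2^2,\,Z_2)$ we have $M_1=S_1+S_2^2$ and $M_2=S_2$, so $M_2^*M_1=S_2$. The two theorems are nevertheless true: \eqref{span} supplies the density under the radial approximation property, and Theorem \ref{unique} does not need it.}
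\end{remark}

\end{document}
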